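\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Credible Persuasion by Cross-Examination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender knows the states of many independent issues, and a receiver must act on each. Nobody can commit and no state is ever verified. We determine what communication can achieve as the number of issues grows. For generic payoffs, the attainable distributions over states and actions are exactly those that are obedient and whose state-contingent \emph{lotteries} are cyclically monotone. Three public cheap-talk messages (a statement, a question and an answer) approach all of them in exact equilibrium. No longer conversation, mediator or system of transfers attains any other, and two messages do not suffice. The attainable set is a polytope that contains the stable outcomes of Lin and Liu and can be strictly larger. In linear problems with aligned marginal incentives it yields the full-commitment value. In the market for lemons it can let the seller gain from disclosure.
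\end{abstract}

\section{Introduction}

A school that grades many students, or an agency that rates many bonds, can be disciplined even if none of its claims is ever checked, because its claims can be compared with one another. Lin and Liu (2022) formalize one such discipline. The audience (Receiver; he) sees the distribution of messages, so the informed party (Sender; she) can cheat only by reshuffling them. They show that a disclosure policy survives this kind of cheating exactly when the support of its outcome is cyclically monotone, and they ask what other forms of monitoring would deliver.

Behind that question is a more basic one. How much of the commitment assumed in Bayesian persuasion can be recovered from the Sender's words alone? We answer it for all communication procedures at once, and we show that the best procedure needs no outside help.

Consider a school whose students are weak, average or strong ($\theta=0,1,2$), with probabilities $3/5$, $1/5$ and $1/5$. An employer makes each student no offer, a junior offer or a senior offer ($a=0,1,2$). The school earns $(3+\theta)a$, and Table~\ref{tab} gives the employer's payoff. Without information he makes no offers.

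\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & No offer & Junior & Senior\\
\midrule
Weak & $0$ & $-1$ & $-3$\\
Average & $0$ & $1$ & $-1$\\
Strong & $0$ & $1$ & $2$\\
\bottomrule
\end{tabular}
\caption{The employer's payoffs}\label{tab}
\end{table}

A school with commitment earns $4$. It recommends average students for junior jobs and strong students for senior jobs, and it sends weak students to the three options with probabilities $1/2$, $1/3$ and $1/6$. This policy fails Lin and Liu's test. The school would take a senior recommendation from a weak student and trade it for an average student's junior one. The best policy that passes the test earns $7/2$.

To make this trade, however, the school must know which weak students drew the senior recommendation. Suppose it had to hand ability labels, in fixed proportions, to a mediator who then made the draws. Exchanging a weak label with an average one would now hurt the school, since the weak label yields the lower expected job. So a mediator restores the commitment value. Without one, the players seem to be stuck. If the labels are announced, the employer learns too much. If they are kept private, the school can change them after seeing the draws.

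We show that a short public conversation resolves this difficulty. The Sender makes a statement, the Receiver asks one question at random, and she answers it. With enough issues, this exchange can generate any pattern of noise in such a way that she cannot steer it and he cannot remove it.

Theorem~\ref{thm:main} gives the resulting characterization. Every equilibrium outcome of every procedure, even one with a mediator and transfers, is obedient and satisfies Rochet's (1987) cyclical monotonicity condition for the \emph{lotteries} assigned to the states. For generic payoffs, every such outcome is a limit of perfect Bayesian equilibria of the three-message dialogue. Hence, with many issues, two players can do by plain talk whatever a mediator with money could do for them. The best attainable payoff is the value of a linear program.

The characterization changes several conclusions about credibility. When payoffs are linear in the state and marginal incentives are aligned, lack of commitment costs nothing (Proposition~\ref{prop:linear}). In the example above the dialogue approaches $4$, while no procedure in which the school speaks once, without a mediator or transfers, earns more than $31/8$ (Proposition~\ref{prop:mono}). Opposed marginal incentives need not silence the Sender (Example~\ref{ex:opposed}). Finally, a seller in a market for lemons can gain from disclosure (Proposition~\ref{prop:lemons}).

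Section~\ref{sec:model} presents the model and the main results, and Section~\ref{sec:lemons} treats the market for lemons. Section~\ref{sec:disc} explains the limits of the results, and Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

\paragraph{Related Literature:}
Our benchmarks are cheap talk (Crawford and Sobel, 1982), Bayesian persuasion (Kamenica and Gentzkow, 2011), and the intermediate model of Lin and Liu (2022), whose result numbers we quote from the arXiv version.

The use of quotas comes from Jackson and Sonnenschein (2007). Matsushima, Miyazaki and Yagi (2010), Rahman (2010) and Ball and Kattwinkel (2023) connect quotas to cyclical monotonicity and to transfers. In those papers a designer commits to the decision rule, including its lotteries. Renault, Solan and Vieille (2013) obtain the same condition on the Sender in a repeated game, where the threat of future punishment keeps the Receiver in line. The necessity part of Theorem~\ref{thm:main} is a standard argument from this literature. Our contribution is sufficiency when the Receiver sees everything that is said and simply best responds.

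With such a Receiver, Chakraborty and Harbaugh (2007) construct equilibria in which the Sender ranks the issues, and Le Treust and Tomala (2020) study a single coded message about many issues. Kuvalekar, Lipnowski and Ramos (2022) relate repeated cheap talk to money burning. Jain (2026) derives Lin and Liu's restriction from a dynamic game, and shows that with independent states the uniform equilibrium payoffs form the convex hull of its equilibrium payoffs. In these constructions the Sender selects each message knowing the response that it will induce.

A separate literature asks when conversation can replace a mediator. On a single issue extra rounds can help (Aumann and Hart, 2003; Krishna and Morgan, 2004), but two players in general fall short of mediation (Goltsman et al., 2009; Kuwahara, 2026). Known remedies add players (Forges, 1990; Kuwahara, 2026), a correlation device (Vida and Forges, 2013), or bounds on computation (Dodis, Halevi and Rabin, 2000). We use none of these.

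The proof borrows three ideas. The random question is a form of cut-and-choose (Rabin, 1978). Approximating a process on a tree by random finite permutations is the configuration model (Bollob\'as, 1980; see also Bowen, 2003). The covering graph that separates distant vertices is that of Arzhantseva, Guentner and \v{S}pakula (2012).

\section{Model}\label{sec:model}

\subsection{Setup}

The set of states $\Theta$ and the set of actions $A$ are finite. The prior $\mu\in\Delta(\Theta)$ has full support, and payoffs are $u_S,u_R:\Theta\times A\to\mathbb R$. There are $N$ \emph{issues}, with states $\bth=(\theta_1,\dots,\theta_N)$ drawn independently from $\mu$. The Sender observes $\bth$, the players communicate, and the Receiver chooses $(a_1,\dots,a_N)$. Each player receives the average of his or her payoffs over the issues.

A \emph{protocol} is any finite extensive form for the communication stage. It may include chance moves, a mediator, and transfers that depend on the messages. Its rules cannot depend on $\bth$, and they cannot constrain or reward the Receiver's final choice. The \emph{dialogue} is the protocol with just three costless public messages, sent by the Sender, the Receiver and the Sender, in that order. Its message sets are finite and may be as large as needed.

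The \emph{outcome} of a strategy profile is
\[
\pi(\theta,a)=\frac1N\sum_{i=1}^N\Pr(\theta_i=\theta,\ a_i=a).
\]
We write $\pi(\theta,a)=\mu(\theta)x(a|\theta)$ and identify $\pi$ with the rule $x:\Theta\to\Delta(A)$.

\begin{definition}
An outcome is \textbf{attainable} if it is the limit, as $N\to\infty$, of outcomes of perfect Bayesian equilibria of the dialogue.
\end{definition}

The attainable set is closed, by a diagonal argument. In the equilibria we construct, every information set of the Receiver is reached with positive probability. They are therefore sequential equilibria and do not rely on off-path beliefs.

\subsection{Attainable Outcome Distributions}

An outcome is \emph{obedient} if $\sum_\theta\pi(\theta,a)[u_R(\theta,a)-u_R(\theta,a')]\ge0$ for all $a,a'$. It is \emph{strictly obedient} if the inequality is strict whenever $a$ has positive probability and $a'\ne a$. Let
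\[
U(\theta,\theta')=\sum_a x(a|\theta')u_S(\theta,a)
\]
be the Sender's payoff in state $\theta$ from the lottery meant for $\theta'$.

\begin{definition}
An outcome is \textbf{lottery-monotone} if for all states $\theta^1,\dots,\theta^n$, with $\theta^{n+1}=\theta^1$,
\[
\sum_{k=1}^nU(\theta^k,\theta^k)\ge\sum_{k=1}^nU(\theta^k,\theta^{k+1}).
\]
\end{definition}

Let $\K$ be the polytope of obedient and lottery-monotone outcomes. Lin and Liu's \emph{stable} outcomes are the obedient ones for which $\sum_ku_S(\theta^k,a^k)\ge\sum_ku_S(\theta^k,a^{k+1})$ along every cycle of pairs $(\theta^k,a^k)$ in the support. Averaging over $a^k\sim x(\theta^k)$ shows that stable outcomes lie in $\K$. Stability guards against a Sender who reshuffles after the noise is drawn. Lottery-monotonicity guards only against one who reshuffles beforehand.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[nosep]
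\item For every $N$ and every protocol, every Nash equilibrium outcome lies in $\K$.
\item Every strictly obedient outcome in $\K$ is attainable.
\item For every prior and Lebesgue-almost every $(u_S,u_R)$, the attainable set equals $\K$.
\end{enumerate}
\end{theorem}

By Rochet's theorem, $\K$ is also what a mediator with unrestricted transfers can implement on a single issue. The theorem thus says that linking issues replaces both the mediator and the money.

To see how the dialogue works, picture a deck of cards. All cards have the same set of \emph{positions}, and this set is partitioned into \emph{cells} in $d$ different ways. A card shows a state at each position and a recommendation in each cell. The deck is balanced in two directions. The $d$ cells that contain a position showing $\theta$ carry recommendations roughly in the proportions $x(\theta)$. The positions in a cell recommending $a$ show states roughly in the proportions $\pi(\cdot|a)$. Play proceeds as follows.
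\begin{enumerate}[nosep]
\item The Sender secretly picks one position $v$. She deals the deck face up, one card to each issue, so that almost every card shows its issue's true state at $v$.
\item The Receiver names one of the $d$ partitions at random.
\item The Sender names the cell of that partition that contains $v$. On each issue, the Receiver follows the recommendation in that cell.
\end{enumerate}
The Receiver does not learn which position in the cell is $v$, so his belief on each issue is close to $\pi(\cdot|a)$. The Sender deals before she hears the question, so a card showing $\theta'$ at $v$ is worth the lottery $x(\theta')$ to her. The fixed composition of the deck is a quota on these lotteries, and lottery-monotonicity makes honest dealing optimal.

The difficulty is that nothing binds the Sender to a position. She can plan to answer different questions with cells that have no position in common, and deal the cards to suit that plan. For an arbitrary balanced deck, such a deviation may pay. Lemma~\ref{lem:deck} constructs a deck in which \emph{every} plan of answers amounts approximately to misreporting states before the noise is drawn. A second difficulty is that the secret $v$ is small, so any preference of the Sender among positions could give it away. The deck is therefore made exactly symmetric, which leaves her indifferent among positions and leaves the Receiver indifferent among questions.

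The construction also works when actions vary continuously with beliefs, as prices do. Let $A$ be a compact metric space and let payoffs be continuous. A \emph{test} is a map $x:\Theta\to\Delta(M)$, where $M$ is finite and each message $m$ has positive probability and induces a posterior $p_m$. Given $\sigma:M\to A$, put $U(\theta,\theta')=\sum_mx(m|\theta')u_S(\theta,\sigma(m))$. Call the profile $(x,\sigma)$ \emph{robust} if two conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item For each $m$ there is a continuous map $b_m$ from a neighborhood of $p_m$ to $A$ such that $b_m(p_m)=\sigma(m)$ and $b_m(p)$ is a best response to $p$.
\item There are $\phi:\Theta\to\mathbb R$ and an equivalence relation $\sim$ on $\Theta$ such that
\begin{align*}
u_S(\theta',a)-\phi(\theta')&=u_S(\theta,a)-\phi(\theta)&&\text{if $\theta\sim\theta'$ and $a$ is near $\sigma(M)$,}\\
U(\theta',\theta')-\phi(\theta')&>U(\theta,\theta')-\phi(\theta)&&\text{if $\theta\not\sim\theta'$.}
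\end{align*}
\end{enumerate}
Condition (R2) is a strict form of lottery-monotonicity that allows the Sender to have the same preferences in several states.

\begin{theorem}\label{thm:robust}
The outcome of every robust profile is attainable, with limits taken in the weak topology.
\end{theorem}

\subsection{The Case of Linear Payoffs}

Return to finite $A$. Call a problem \emph{linear} if $\Theta\subset\mathbb R$ and
\[
u_R(\theta,a)=\theta r(a)+r_0(a),\qquad u_S(\theta,a)=\theta s(a)+s_0(a),
\]
where $A$ is ordered and $r$ is strictly increasing. This is the familiar case in which only the posterior mean matters. With two states, all payoffs are affine in the state.

\begin{proposition}\label{prop:linear}
Consider a linear problem.
\begin{enumerate}[nosep]
\item Suppose that $s$ is nondecreasing, the prior has a unique best response, and each action is the unique best response to some belief. Then the payoffs of every obedient outcome are those of some attainable outcome. In particular, the dialogue approaches the full-commitment value.
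\item Suppose that $s$ is strictly decreasing. Then in every outcome in $\K$, the Receiver takes only best responses to the prior.
\end{enumerate}
\end{proposition}

Lin and Liu's Example~1 satisfies the hypotheses of part~1. There, no stable outcome gives the Sender more than silence does, yet the dialogue recovers her entire gain from commitment. Their used-car example falls under part~2, so its negative conclusion holds for every protocol.

\subsection{When Does the Question Matter?}

A \emph{monologue} is a protocol without a mediator or transfers in which all moves are public and the Sender speaks once. The Receiver may speak first and may randomize. Every exchange of at most two messages is in effect a monologue, so the next result shows that three messages are needed.

\begin{proposition}\label{prop:mono}
In the school example, the Sender's best stable payoff is $7/2$. For every $N$, every Nash equilibrium of every monologue gives her at most $31/8$. The dialogue approaches her full-commitment value of $4$.
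\end{proposition}

Lin and Liu's Proposition~1 shows that stable outcomes are uninformative when $u_S$ is strictly supermodular and $u_R$ is submodular. Outside the linear class, the dialogue can overturn this conclusion.

\begin{example}\label{ex:opposed}\normalfont
Let $\Theta=A=\{1,2,3\}$ with a uniform prior, and let $u_S=(\theta-4)a$. The Receiver's payoff vectors in the three states are $(0,4,7)$, $(0,4,3)$ and $(0,-7,-8)$, so $u_R$ is submodular. Take $x(1)=x(3)=(\frac13,0,\frac23)$ and $x(2)=(0,\frac23,\frac13)$. The expected action is $7/3$ in every state, so $x$ is lottery-monotone. After the three recommendations, the Receiver's expected payoff vectors are proportional to $(0,-3,-1)$, $(0,4,3)$ and $(0,-2,1)$. Hence $x$ is strictly obedient, and attainable. It gives the Sender $-14/3$ and the Receiver $1$, compared with $-6$ and $2/3$ under silence.
\end{example}

\section{Application: The Market for Lemons}\label{sec:lemons}

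Consider Lin and Liu's version of the Akerlof (1970) market, with $N$ cars. The seller values a car at $\theta$, and two buyers value it at $h(\theta)>\theta$. The buyers bid on each car. The seller uses her weakly dominant strategy, which is to accept the highest bid $P$ if $P\ge\theta$, and so she earns $\max\{\theta,P\}$. At belief $p$, it is an equilibrium for both buyers to bid the largest solution of $P=\E_p[h(\theta)\mid\theta\le P]$. Lin and Liu's Proposition~4 states that no credible disclosure raises the seller's payoff above her best payoff under silence. In our dialogue, one buyer asks the question and both hear all the messages.

\begin{proposition}\label{prop:lemons}
Let $\theta$ take the values $0$, $0.1$ and $0.6$ with probabilities $1/2$, $1/4$ and $1/4$, and let the corresponding values of $h$ be $0.2$, $0.9$ and $1$. Under silence, the best cars are never sold and the seller earns $0.475$. The dialogue has equilibria in which, as $N\to\infty$, two-fifths of the best cars are sold and she earns $0.515$.
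\end{proposition}

The test gives a high rating to the three types with probabilities $1/2$, $1$ and $2/5$. The seller would like to move the best cars to the low rating, where she would keep them, and to give their high ratings to the worst cars. This is why the test is not stable. But all that she can exchange are lotteries, and the best cars already have the lottery least likely to give a high rating.

\section{Discussion}\label{sec:disc}

\subsection{What Stays Hidden}

The dialogue is not a secure computation. By the end, the Receiver has narrowed the whole vector $\bth$ down to a bounded number of candidates, up to a vanishing fraction of errors. What remains uncertain is the state of each issue taken separately. This suffices because his payoff is additive across issues. It also explains why our result is consistent with the impossibility results for two players on a single issue. Additivity and independence are substantive assumptions.

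\subsection{Nongeneric Payoffs and the Number of Issues}

For the null set of payoffs excluded in part~3 of Theorem~\ref{thm:main}, we prove exact attainability only for strictly obedient outcomes and their limits. For all payoffs, however, each outcome in $\K$ is a limit of profiles in which the Sender is exactly optimal and the Receiver's gain from deviating vanishes. We note this at the end of the proof of Theorem~\ref{thm:robust}.

Our decks are extremely large, and $N$ must be larger still. The theorem identifies the limit of what credibility permits. It gives no useful rate of convergence.

\section{Conclusion}\label{sec:conc}

When states are never verified, a Sender can always behave as if they had been reshuffled. With many issues and generic payoffs, this is the only obstacle to persuasion that remains. The further constraints that arise because she sees her own noise are removed by a single question from the Receiver. The main open problem is quantitative: how many issues are needed to come within a given distance of $\K$?

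\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Akerlof, G. (1970). The market for ``lemons.'' \emph{Quarterly Journal of Economics} 84.
\item Arzhantseva, G., E. Guentner and J. \v{S}pakula (2012). Coarse non-amenability and coarse embeddings. \emph{Geometric and Functional Analysis} 22.
\item Aumann, R. and S. Hart (2003). Long cheap talk. \emph{Econometrica} 71.
\item Ball, I. and D. Kattwinkel (2023). Quota mechanisms: Finite-sample optimality and robustness. arXiv:2309.07363.
\item Blume, L. and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62.
\item Bollob\'as, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European Journal of Combinatorics} 1.
\item Bowen, L. (2003). Periodicity and circle packings of the hyperbolic plane. \emph{Geometriae Dedicata} 102.
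\item Chakraborty, A. and R. Harbaugh (2007). Comparative cheap talk. \emph{Journal of Economic Theory} 132.
\item Crawford, V. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50.
\item Dodis, Y., S. Halevi and T. Rabin (2000). A cryptographic solution to a game theoretic problem. \emph{CRYPTO 2000}.
\item Forges, F. (1990). Universal mechanisms. \emph{Econometrica} 58.
\item Goltsman, M., J. H\"orner, G. Pavlov and F. Squintani (2009). Mediation, arbitration and negotiation. \emph{Journal of Economic Theory} 144.
\item Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.
\item Jain, A. (2026). Dynamic cheap talk without feedback. arXiv:2604.26443.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\item Krishna, V. and J. Morgan (2004). The art of conversation. \emph{Journal of Economic Theory} 117.
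\item Kuvalekar, A., E. Lipnowski and J. Ramos (2022). Goodwill in communication. \emph{Journal of Economic Theory} 203.
\item Kuwahara, K. (2026). When communication design substitutes for information design. arXiv:2612.44555.
\item Le Treust, M. and T. Tomala (2020). Point-to-point strategic communication. arXiv:2010.12480.
\item Lin, X. and C. Liu (2022). Credible persuasion. arXiv:2205.03495. Published in \emph{Journal of Political Economy} 132 (2024).
\item Matsushima, H., K. Miyazaki and N. Yagi (2010). Role of linking mechanisms in multitask agency with hidden information. \emph{Journal of Economic Theory} 145.
\item Rabin, M. (1978). Digitalized signatures. In \emph{Foundations of Secure Computation}. Academic Press.
\item Rahman, D. (2010). Detecting profitable deviations. Working paper.
\item Renault, J., E. Solan and N. Vieille (2013). Dynamic sender--receiver games. \emph{Journal of Economic Theory} 148.
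\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.
\item Vida, P. and F. Forges (2013). Implementation of communication equilibria by correlated cheap talk: The two-player case. \emph{Theoretical Economics} 8.
\item Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\end{list}}

\appendix
\section{Appendix}

Throughout, $\|\cdot\|$ is the $\ell^1$ norm and $\delta_y$ is the point mass at $y$. A \emph{coupling} is a distribution on $\Theta\times\Theta$ whose two marginals equal $\mu$.

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following case of Kantorovich duality (Rochet, 1987; Villani, 2009, Theorem~5.10).

\begin{lemma}\label{lem:dual}
Each of the following is equivalent to lottery-monotonicity.
\begin{enumerate}[label=(\alph*),nosep]
\item Every coupling $\kappa$ satisfies $\sum\kappa(\theta,\theta')U(\theta,\theta')\le\sum\mu(\theta)U(\theta,\theta)$.
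\item There is $\psi$ with $U(\theta,\theta)-\psi(\theta)\ge U(\theta,\theta')-\psi(\theta')$ for all $\theta,\theta'$.
\item There is $\phi$ with $U(\theta',\theta')-\phi(\theta')\ge U(\theta,\theta')-\phi(\theta)$ for all $\theta,\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of statement 1]
The Receiver can replace $a$ by $a'$ on every issue where he would have chosen $a$. This gives obedience. Next, fix a coupling $\kappa$. The Sender can draw $\theta_i'\sim\kappa(\cdot|\theta_i)$ independently across issues and then play as if the states were $\bth'$. Since $\bth'$ has the same law as $\bth$, the distribution of play, and hence of transfers, is unchanged. Given $\theta_i'$, the state $\theta_i$ is independent of $\bth'$ and hence of $a_i$. Her payoff before transfers is therefore $\sum\kappa(\theta,\theta')U(\theta,\theta')$, and Lemma~\ref{lem:dual}(a) follows.
\end{proof}

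\begin{proof}[Proof of statement 2]
Let $x\in\K$ be strictly obedient, and let $\phi_x$ be as in Lemma~\ref{lem:dual}(c). Let $M$ be the set of actions that $x$ uses, and let $\sigma$ be the identity on $M$. Write $\bar u(\theta)$ for the unweighted mean of $u_S(\theta,\cdot)$ over $M$, and put $f_\theta=u_S(\theta,\cdot)-\bar u(\theta)\in\mathbb R^M$. Declare $\theta\sim\theta'$ if $f_\theta=f_{\theta'}$.

For small $\lambda>0$, $y(a|\theta)=1/|M|+\lambda f_\theta(a)$ is a test. With $\phi_y(\theta)=\bar u(\theta)+\frac\lambda2\|f_\theta\|_2^2$, its payoff matrix $U_y$ satisfies
\[
U_y(\theta,\theta')-\phi_y(\theta)=\tfrac\lambda2\big(\|f_{\theta'}\|_2^2-\|f_\theta-f_{\theta'}\|_2^2\big).
\]
So $x^\eps=(1-\eps)x+\eps y$ and $\phi=(1-\eps)\phi_x+\eps\phi_y$ satisfy Lemma~\ref{lem:dual}(c), strictly when $\theta\not\sim\theta'$. If $\theta\sim\theta'$, then $u_S(\theta,\cdot)-\phi(\theta)$ and $u_S(\theta',\cdot)-\phi(\theta')$ differ by a constant on $M$, and the two weak inequalities for this pair force the constant to be zero. Thus (R2) holds. For small $\eps$, the rule $x^\eps$ is strictly obedient, so (R1) holds with $b_m\equiv m$. Apply Theorem~\ref{thm:robust} and let $\eps\to0$.
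\end{proof}

\begin{proof}[Proof of statement 3]
Assume $|A|\ge2$. It suffices to show that, generically, strictly obedient outcomes are dense in $\K$.

Let $\Sigma(u_S,u_R)$ be the set of obedient rules for which some $\psi$ satisfies Lemma~\ref{lem:dual}(b) with strict inequality whenever $x(\theta)\ne x(\theta')$. It contains a constant rule, so it is nonempty. Its closure $\overline\Sigma$ is a semialgebraic correspondence with compact values in $\Delta(A)^\Theta$. Such a correspondence is continuous outside a semialgebraic set of lower dimension (Blume and Zame, 1994, Section~2).

Let $x\in\K$, with prices $\psi$. Adding $\eps x(a|\theta)$ to $u_S(\theta,a)$ and $\frac\eps2\|x(\theta)\|_2^2$ to $\psi(\theta)$ adds $\frac\eps2\|x(\theta)-x(\theta')\|_2^2$ to the slack in (b). Hence $x\in\Sigma(u_S+\eps x,u_R)$ for all $\eps>0$. It follows that $\K=\overline\Sigma(u_S,u_R)$ at every continuity point.

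For a partition $\mathcal P$ of $\Theta$ and an action $a$, define
\[
z(\mathcal P,a)=\max_y\ \min_{a'\ne a}\ \sum_\theta\mu(\theta)y(\theta)[u_R(\theta,a)-u_R(\theta,a')],
\]
where $y\ge0$ is $\mathcal P$-measurable and $\sum\mu(\theta)y(\theta)=1$. Adding a constant to $u_R(\cdot,a)$ shifts $z(\mathcal P,a)$ by that constant. By Fubini's theorem, almost every $u_R$ therefore has $z(\mathcal P,a)\neq0$ for all $\mathcal P$ and $a$. Fix such a $u_R$. The trivial partition shows that the prior has a unique best response $a_0$.

Take $x\in\Sigma(u_S,u_R)$, and let $\mathcal P$ group the states that have the same lottery. For each action $a\ne a_0$ used by $x$, obedience gives $z(\mathcal P,a)\ge0$, and hence $z(\mathcal P,a)>0$. Let $y_a$ be a maximizer, and put $y_a=0$ for unused actions. Define
\begin{equation}\label{eq:strict}
\begin{aligned}
x'(a|\theta)&=(1-\eps)x(a|\theta)+\eps^2y_a(\theta)\qquad(a\ne a_0),\\
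x'(a_0|\theta)&=(1-\eps)x(a_0|\theta)+\eps-\eps^2\textstyle\sum_{a\ne a_0}y_a(\theta).
\end{aligned}
\end{equation}
For small $\eps$, $x'$ is a strictly obedient rule. It is $\mathcal P$-measurable, and so is $\psi$, so (b) holds with equality within the blocks of $\mathcal P$. Across blocks, the strict inequalities persist. Thus $x'\in\K$, and $x'\to x$ as $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

Robustness survives small changes in $x$ if $\sigma(m)$ is reset to $b_m(p_m)$. Since the attainable set is closed, we may assume that all $x(m|\theta)$ are positive and rational. Put
\[
c_0=\min_{m,\theta}p_m(\theta)>0,\qquad c=c_0^2/2.
\]
Write $\mu\otimes x$ for the joint law of the state and the message. For a coupling $\kappa$, write $\kappa x$ for the law $(\theta,m)\mapsto\sum_{\theta'}\kappa(\theta,\theta')x(m|\theta')$.

A \emph{layout} is a finite bipartite graph without four-cycles, on a set $V$ of \emph{positions} and a set $W=W_1\sqcup\dots\sqcup W_d$ of \emph{cells}, where $d\ge2$. Each position $v$ has exactly one neighbor $w_j(v)$ in each $W_j$. Each cell has exactly $L$ neighbors. We write $v\in w$ for adjacency. A \emph{card} $t$ assigns a state $t(v)$ to each position and a message $t(w)$ to each cell.

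Given a distribution $Q$ on cards, a \emph{symmetry} is a graph automorphism that preserves $V$, permutes the sets $W_j$, and preserves $Q$. A \emph{deck} is a layout together with a distribution $Q$ whose symmetries act transitively on the edges.

\begin{lemma}\label{lem:deck}
For every $\eta>0$ there is a deck with the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item Each $t(v)$ has law $\mu$. If $v\in w$, the law of $(t(v),t(w))$ is within $\eta$ of $\mu\otimes x$.
\item For every card $t$ in the support of $Q$, every $v$ and every $w$,
\[
\Big\|\frac1d\sum_j\delta_{t(w_j(v))}-x(t(v))\Big\|\le\eta,\qquad
\Big\|\frac1L\sum_{v'\in w}\delta_{t(v')}-p_{t(w)}\Big\|\le\eta.
\]
\item If $v\notin w$, the law of $(t(v),t(w))$ is within $\eta$ of $\kappa x$ for some coupling $\kappa$ whose entries are all at least $c$.
\item For every $(w_1,\dots,w_d)\in W_1\times\dots\times W_d$ there are positions $v_j\in w_j$ such that
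\[
\E_Q\Big\|\frac1d\sum_j\big(\delta_{t(w_j)}-x(t(v_j))\big)\Big\|\le\eta.
\]
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{sec:deckproof}, and first use it to construct the equilibrium.

\paragraph{Step 1: Messages and responses.}
Subtracting $\phi(\theta)$ from $u_S$ changes no incentives, so assume $\phi=0$. Let $B>0$ bound $|u_S|$, and let $U^*=\sum\mu(\theta)U(\theta,\theta)$. By (R2) there is $\gamma>0$ with $U(\theta,\theta')\le U(\theta',\theta')-\gamma$ whenever $\theta\not\sim\theta'$.

Take $\rho>0$ so small that each $b_m$ is defined on the beliefs within $\rho$ of $p_m$ and maps them into the neighborhood of $\sigma(M)$ in (R2). Put
\[
\eps=2B\rho+\max\big\{|u_S(\theta,b_m(p))-u_S(\theta,\sigma(m))|:\ \theta\in\Theta,\ m\in M,\ \|p-p_m\|\le\rho\big\}.
\]
As $\rho\to0$ we have $\eps\to0$, while $B$, $\gamma$ and $c$ stay fixed. Fix a deck with $\eta=\rho/2$, and let $T$ be the support of $Q$. With the deck fixed, we let $N\to\infty$.

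Let $N_t=\lfloor NQ(t)\rfloor$ for $t\in T$. We use only the first $\sum_tN_t$ issues. Fewer than $|T|$ are left over. The Sender ignores these, and the Receiver best responds to the prior on them. From now on $N$ denotes the number of issues used. The distribution $Q_N(t)=N_t/N$ is invariant under the symmetries and converges to $Q$.

The first message is a \emph{list} $\bt=(t_1,\dots,t_N)$ in which each card $t$ appears $N_t$ times. The second is an index $j$, which the Receiver draws uniformly. The third is a cell $w\in W_j$. If the message sets are larger, divide them into classes of synonyms and let the speaker mix uniformly within a class. So these restrictions involve no commitment.

A \emph{belief rule} is a map $q:T\times W\to\Delta(\Theta)$ that is invariant under the symmetries and satisfies $\|q(t,w)-p_{t(w)}\|\le\rho$. Under $q$, the Receiver's action on issue $i$ is $a_q(t_i,w)$, where $a_q(t,w)=b_{t(w)}(q(t,w))$.

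A \emph{plan} for the Sender consists of a list and answers $(w_1,\dots,w_d)$, one for each question. Call $\bth$ \emph{typical} if its empirical distribution $\hat\mu$ is within $N^{-1/3}$ of $\mu$. This event has probability tending to one. Let $\zeta_N\to0$ bound $\sum_\theta[\hat\mu(\theta)-Q_N(t(v)=\theta)]^+$ over typical $\bth$ and all $v$, and put $\beta_N=(1+4B/\gamma)\zeta_N$. Call a plan \emph{honest} if there is a position $v$ such that $w_j=w_j(v)$ for all $j$, and $t_i(v)=\theta_i$ for all but at most $\beta_NN$ issues. This $v$ is unique, since the layout has no four-cycles.

\paragraph{Step 2: The Sender's problem.}

\begin{lemma}\label{lem:honest}
Let $\rho$ be small and then $N$ large. For every belief rule and every typical $\bth$, some optimal plan is honest.
\end{lemma}

\begin{proof}
For each $v$ there is a list with $t_i(v)\ne\theta_i$ on at most $\zeta_NN$ issues. Call it a \emph{matching list} at $v$. If all states are equivalent, then by symmetry all plans give the same payoff, and we are done. So suppose that some pair of states is not equivalent.

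Given a list, let $\Pi(w)=\frac1N\sum_iu_S(\theta_i,a_q(t_i,w))$, and let $\Delta(v)$ be the fraction of issues with $\theta_i\not\sim t_i(v)$. A plan earns $\frac1d\sum_j\Pi(w_j)$. For large $N$, uniformly over belief rules, state vectors and plans,
\begin{align}
\textstyle\frac1d\sum_j\Pi(w_j)&\le U^*-\textstyle\frac\gamma d\sum_j\Delta(v_j)+\eps&&\text{with $v_j$ as in (D4),}\label{eq:a}\\
|\Pi(w)-U^*|&\le2B\Delta(v)+\eps&&\text{if }v\in w,\label{eq:b}\\
\Pi(w)&\le U^*-\gamma c+2B\Delta(v)+\eps&&\text{if }v\notin w.\label{eq:c}
\end{align}
To obtain \eqref{eq:a}, first replace $a_q(t_i,w_j)$ by $\sigma(t_i(w_j))$. By (D4), the resulting payoff is within $B\eta+o(1)$ of the average of $U(\theta_i,t_i(v_j))$ over $i$ and $j$. Each term is at most $U(t_i(v_j),t_i(v_j))-\gamma\mathbf 1\{\theta_i\not\sim t_i(v_j)\}$, and (D1) finishes the estimate. To obtain \eqref{eq:b} and \eqref{eq:c}, replace $\theta_i$ by $t_i(v)$, which changes $\Pi(w)$ by at most $2B\Delta(v)$. Then replace $a_q$ by $\sigma$ and apply (D1) or (D3). A coupling as in (D3) has $\sum\kappa(\theta,\theta')U(\theta,\theta')\le U^*-\gamma c$.

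Now take an optimal plan. By \eqref{eq:b}, a matching list with the corresponding answers earns at least $U^*-2\eps$ for large $N$, so the optimal plan does too. By \eqref{eq:a}, some position $v$ has $\Delta(v)\le3\eps/\gamma$. Let $\alpha$ be the fraction of questions $j$ with $v\notin w_j$. Averaging \eqref{eq:b} and \eqref{eq:c} gives
\[
\alpha\gamma c\le3\eps+6B\eps/\gamma.
\]
Define $g(\theta,t)=\frac1d\sum_ju_S(\theta,a_q(t,w_j))$. By (D2), for every state $\theta$ and \emph{every} card $t\in T$,
\[
|g(\theta,t)-U(\theta,t(v))|\le\eps+2B\alpha\le\gamma/4,
\]
provided that $\rho$ is small. Hence $g(\theta,t)\le g(t(v),t)-\gamma/2$ if $\theta\not\sim t(v)$, while $g(\theta,t)=g(t(v),t)$ if $\theta\sim t(v)$.

The number $G=\sum_tQ_N(t)g(t(v),t)$ does not depend on the list. The optimal plan earns at most $G-\gamma\Delta(v)/2$. The same answers with a matching list at $v$ earn at least $G-2B\zeta_N$. Therefore $\Delta(v)\le4B\zeta_N/\gamma$.

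For small $\rho$ and large $N$ we now have $2\eps+4B\Delta(v)<\gamma c$. By \eqref{eq:b} and \eqref{eq:c}, $w_j(v)$ is then strictly better than any other cell in $W_j$. So $w_j=w_j(v)$ for every $j$.

Finally, permuting cards among issues with equivalent states leaves the payoff unchanged. Choose such a permutation to maximize the number of issues with $t_i(v)=\theta_i$. The fraction of mismatches that remain is at most $\zeta_N+\Delta(v)\le\beta_N$.
\end{proof}

\paragraph{Step 3: The Receiver's beliefs.}
Permutations of the issues act on $\bth$ and on lists. Symmetries of the deck act on lists and on the sets of answers $\{w_1,\dots,w_d\}$. Let $\mathcal S$ be the set of maps from state vectors to lotteries over plans that are invariant under both actions and use only honest plans at typical $\bth$. This set is nonempty, compact and convex.

Fix $s\in\mathcal S$, and let $w$ be the answer given to the uniformly drawn question. The joint law of $(\bth,\bt,w)$ is invariant under both actions, which together are transitive on pairs $(\bt,w)$. So $(\bt,w)$ is uniformly distributed and is independent of the event that $\bth$ is typical. Invariance under permutations implies that the posterior on $\theta_i$ given $(\bt,w)$ depends only on $(t_i,w)$. Call it $q_s(t_i,w)$. The map $q_s$ is invariant under the symmetries. It is affine in $s$, because the probability of $(\bt,w)$ does not depend on $s$.

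Condition on a typical $\bth$, and let $v$ be the position of the honest plan. By transitivity, $(\bt,v)$ is uniformly distributed, and it is independent of the question. So, given $(\bt,w)$, the position $v$ is uniform on $w$. Among the $N_t$ issues that hold card $t$, at most a fraction $\beta_N/Q_N(t)$ have $\theta_i\ne t(v)$. With (D2), this yields
\[
\|q_s(t,w)-p_{t(w)}\|\le\eta+\frac{2\beta_N}{Q_N(t)}+2\Pr(\bth\text{ is not typical})\le\rho
\]
for large $N$. Thus $q_s$ is a belief rule.

\paragraph{Step 4: Equilibrium.}
Map each $s\in\mathcal S$ to the set of strategies in $\mathcal S$ that use only plans optimal against $q_s$. This correspondence has convex values and a closed graph. Its values are nonempty by Lemma~\ref{lem:honest}: at each $\bth$, mix uniformly over the optimal plans, restricting to the honest ones if $\bth$ is typical. Kakutani's theorem gives a fixed point $s$.

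Let the Sender play $s$, and let her give optimal answers after any list that she was not supposed to send. She is then optimal at every history. Every history of the Receiver has positive probability. His actions $a_{q_s}(t_i,w)$ are best responses to his true posteriors, by (R1). After any history $(\bt,j,w)$ he earns
\[
\sum_tQ_N(t)\max_a\sum_\theta q_s(t,w)(\theta)\,u_R(\theta,a).
\]
By symmetry this does not depend on $w$, so every question is optimal. We have a perfect Bayesian equilibrium.

On a uniformly drawn issue $i$, the message $m=t_i(w)$ has a law within $\eta+o(1)$ of its law under $\mu\otimes x$. The posterior is within $\rho$ of $p_m$, and the action is the value of $b_m$ at that posterior. Letting $N\to\infty$ and then $\rho\to0$ proves the theorem. \qed

\paragraph{Remark.}
Only Step~4 uses the optimality of $b_m(p)$. The proof therefore applies unchanged if $b_m(p)$ is an equilibrium price among buyers who hold belief $p$. It also applies to any $x\in\K$, after the perturbation in the proof of statement~2, with $b_m\equiv m$. In that case the Receiver's gain from deviating tends to zero with $\rho$ and the size of the perturbation.

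\subsection{Proof of Lemma~\ref{lem:deck}}\label{sec:deckproof}

We first build a symmetric graph whose cards behave like a Markov chain along short paths. We then pass to a covering graph on which distant vertices can be made nearly independent.

Write $\mu=\sum_k\alpha_k\mu^k$, a finite convex combination of rational priors. Choose these so close to $\mu$ that their posteriors $p^k_m$ under $x$ are within $\eta/2$ of $p_m$ and have all entries at least $0.9c_0$. Choose integers $d\ge4$ and $L\ge2$ such that all $d\,x(m|\theta)$ and $Lp_m^k(\theta)$ are integers and
\[
3\sqrt{|M|/d}\le\eta,\qquad 4/L\le\eta,\qquad (0.9Lc_0-1)/(L-1)\ge0.8c_0.
\]
Step~3 specifies an integer $J$ that depends only on $d$ and $L$. Put $D=2dJ+2$. The last parameter, $n$, is a large multiple of $L$.

\paragraph{Step 1: The base graph.}
For each $k$, take a finite set of points with labels $(k,\theta,m_1,\dots,m_d)$, in the following proportions. A uniform point has $\theta\sim\mu^k$. Given $\theta$, its string $(m_1,\dots,m_d)$ is uniform among the strings that contain each $m$ exactly $d\,x(m|\theta)$ times. Replace every point by $n$ copies, and let $\Omega$ be the union of these sets over $k$.

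Call a permutation of $\Omega$ \emph{$j$-admissible} if each of its cycles has length $L$, has constant labels $k$ and $m_j$, and contains exactly $Lp^k_{m_j}(\theta)$ points of each state $\theta$. Such permutations exist because $L$ divides $n$. Let $Z$ be the set of tuples $z=(\omega,s_1,\dots,s_d)$ with $\omega\in\Omega$ and each $s_j$ $j$-admissible. A random $z$ has independent components: each $s_j$ is uniform, and $\omega$ is uniform among the points with label $k$, where $k$ has probability $\alpha_k$. The labels of $z$ are those of $\omega$.

Permutations act on the right. Let $\hat s_j$ be the permutation of $Z$ that replaces $\omega$ by $\omega s_j$. It has order $L$ and preserves the law of $z$. Let $\Gamma$ be the finite group generated by $\hat s_1,\dots,\hat s_d$, and let $H_j=\langle\hat s_j\rangle$. The graph $X$ has positions $g\in\Gamma$. Its cells of index $j$ are the cosets $gH_j$, and adjacency is membership. Define the card $t_z$ by
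\[
t_z(g)=\theta(zg),\qquad t_z(gH_j)=m_j(zg),
\]
and let $Q_0$ be its law. Three facts are immediate. Along each edge, the pair of entries has law $\mu\otimes x$. The cells around a position $g$ show messages exactly in the proportions $x(t_z(g))$. The positions in a cell that shows $m$ show states exactly in the proportions $p^k_m$.

Left multiplication by $h\in\Gamma$ is a symmetry, because $t_z(hy)=t_{zh}(y)$ for every vertex $y$. Next, choose a permutation $\tau$ of $\Omega$ that preserves $k$ and $\theta$ and satisfies $m_{j+1}(\omega\tau)=m_j(\omega)$, with indices taken modulo $d$. Extend it to $Z$ by $(\omega,s)\hat\tau=(\omega\tau,s')$, where $s'_{j+1}=\tau^{-1}s_j\tau$. Then $\hat\tau$ preserves the law of $z$, and $\hat\tau^{-1}\hat s_j\hat\tau=\hat s_{j+1}$. So $g\mapsto\hat\tau^{-1}g\hat\tau$ induces an automorphism of $X$ that shifts the indices of the cells by one and carries $t_z$ to $t_{z\hat\tau}$. The symmetries of $(X,Q_0)$ are therefore transitive on edges.

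\paragraph{Step 2: Short paths.}
We claim that for large $n$ the following hold under $Q_0$.
\begin{enumerate}[label=(B\arabic*)]
\item $X$ has no cycle of length at most $D$.
\item If $y_0,\dots,y_\ell$ is a path that ends at a cell, with $1\le\ell\le D$, then
\[
\E\big\|\Pr\big(t(y_\ell)=\cdot\mid t(y_0),\dots,t(y_{\ell-1})\big)-x(t(y_{\ell-1}))\big\|\le3/d.
\]
\item If $v\ne v'$ are positions at distance at most $D$, then $\Pr(t(v)=\theta,\,t(v')=\theta')\ge c$ for all $\theta,\theta'$.
\end{enumerate}

Consider a non-backtracking walk of length at most $D$. By symmetry we may take its first position to be the identity. Its positions are then $g_r=\hat s_{j_1}^{l_1}\cdots\hat s_{j_r}^{l_r}$ for $0\le r\le h$, where $1\le l_r<L$ and $j_r\ne j_{r+1}$. Put $\omega_0=\omega$ and $\omega_r=\omega_{r-1}s_{j_r}^{l_r}$.

Reveal $\omega_0$, and at step $r$ reveal the cycle of $s_{j_r}$ through $\omega_{r-1}$. Call the step \emph{fresh} if this cycle has not been revealed before. At a fresh step, the conditional law of $s_{j_r}$ is invariant under reordering this cycle. It is also invariant under conjugation by any permutation that preserves the labels $(k,\theta,m_{j_r})$ and fixes both $\omega_{r-1}$ and the revealed cycles of $s_{j_r}$. So, with $m=m_{j_r}(\omega_{r-1})$ and conditionally on the past:
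\begin{enumerate}[label=(\roman*),nosep]
\item $\theta(\omega_r)$ has law $(Lp^k_m-\delta_{\theta(\omega_{r-1})})/(L-1)$, whose entries are at least $0.8c_0$;
\item given $\theta(\omega_r)$, the point $\omega_r$ is uniform on the points with the required labels $(k,\theta,m_{j_r})$, with at most $DL+1$ of them excluded.
\end{enumerate}
There are at least $n$ points with the required labels. Hence, with probability $1-O(1/n)$, $\omega_r$ lies on no cycle revealed before step $r$. Since $j_{r+1}\ne j_r$, the next step is then fresh. The implied constants depend only on $d$, $L$ and $D$.

The first step is fresh. So if $h\ge1$, then with probability $1-O(1/n)$ all steps are fresh and $\omega_h\ne\omega_0$. In particular $g_h$ is not the identity, which proves (B1). Applying (i) at the last step bounds the probability in (B3) below by $0.8c_0\mu(\theta)-O(1/n)$. This is at least $c$, because $\mu(\theta)\ge c_0$.

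For (B2), suppose first that $h\ge1$. The last entry is $m_j(\omega_h)$ for some $j\ne j_h$. All earlier entries are determined by $\omega_0,\dots,\omega_{h-1}$ and $\theta=\theta(\omega_h)$. Condition on $\theta$ and on everything revealed before step $h$. If that step is fresh, (ii) shows that the law of $m_j(\omega_h)$ is within $O(1/n)$ of
\[
\frac{d\,x(\theta)-\delta_m}{d-1},\qquad\text{where }m=m_{j_h}(\omega_{h-1}).
\]
This distribution is within $2/(d-1)<3/d$ of $x(\theta)$, and (B2) follows by Jensen's inequality. If $h=0$, the path has one or two edges. The conditional law is then exactly $x(\theta)$, or exactly the displayed distribution with $m=t(y_0)$.

\paragraph{Step 3: The cover.}
For a set $F$ of edges of $X$, let $\partial F$ be the set of vertices that have odd degree in $F$. Fix a vertex $o$ of $X$. The vertices of $\tilde X$ are the pairs $(y,F)$ with $\partial F=\{y\}\sd\{o\}$. For each edge $e=yy'$ of $X$, join $(y,F)$ to $(y',F\sd\{e\})$. The projection $(y,F)\mapsto y$ is a bijection on the neighbors of each vertex. So $\tilde X$ is a layout, with positions, cells and indices inherited from $X$, and it has no cycle of length at most $D$.

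Suppose that $(y,F)$ and $(y',F')$ satisfy $|F\sd F'|\le J$. By (B1), $F\sd F'$ is a forest, and its set of odd-degree vertices is $\{y\}\sd\{y'\}$. So it is either empty or a single path from $y$ to $y'$. Lifting that path shows that the two vertices are at distance at most $J$.

Now mark each edge of $X$ independently with probability $1/d$. Let $C$ be the set of marked edges that share no endpoint with another marked edge. Then $C$ is a matching, and each edge belongs to it with probability $\frac1d(1-\frac1d)^{d+L-2}\in(0,\frac1d]$. Any set of more than $J$ edges contains at least $J/(d+L)^2$ edges whose memberships in $C$ depend on disjoint sets of marks. We can therefore choose $J$, depending only on $d$ and $L$, so that every set of more than $J$ edges meets $C$ with probability at least $1-1/d$.

Call $F\cap C$ the \emph{chamber} of $(y,F)$. We have established three facts. An edge of $\tilde X$ joins different chambers with probability at most $1/d$. At most one edge at each vertex does so. Two vertices at distance greater than $J$ share a chamber with probability at most $1/d$.

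Given $C$, draw an independent card from $Q_0$ for each chamber, and give $(y,F)$ the entry at $y$ of its chamber's card. Let $Q$ be the law of the resulting card on $\tilde X$.

If $f$ is a symmetry of $X$ and $\partial F_0=\{o\}\sd\{fo\}$, then $(y,F)\mapsto(fy,fF\sd F_0)$ is an automorphism of $\tilde X$. It carries the chambers of $C$ to those of $fC$, which has the same law as $C$. So it preserves $Q$. It sends $(y,F)$ to any prescribed vertex $(fy,F')$ if we take $F_0=fF\sd F'$. These maps are therefore transitive on edges, and $(\tilde X,Q)$ is a deck.

\paragraph{Step 4: The four properties.}
Property (D1) holds with error $2/d$, because an edge lies within one chamber with probability at least $1-1/d$. Property (D2) holds with errors $2/d$ and $2/L+\eta/2$, because each vertex has at most one neighbor in another chamber.

For (D3), note that if $v$ and $w$ lie in different chambers, then $(t(v),t(w))$ has law $(\mu\otimes\mu)x$. If their distance exceeds $J$, take $\kappa=\mu\otimes\mu$, and the error is at most $2/d$. Otherwise, let $v'\ne v$ be the last position on the shortest path from $v$ to $w$. This path projects to a path in $X$. Let $\kappa_0$ be the law under $Q_0$ of the entries at the projections of $v$ and $v'$. Let $\kappa$ be the mixture of $\kappa_0$ and $\mu\otimes\mu$ that gives $\kappa_0$ the probability that $v$ and $w$ share a chamber. By (B3), the entries of $\kappa$ are at least $c$. By (B2), the error is at most $3/d$.

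For (D4), link two of the cells $w_1,\dots,w_d$ if their distance is at most $J$, and call the connected components \emph{clusters}. In each cluster, choose as root a position adjacent to one of its cells. The cluster lies in the ball of radius $dJ$ around its root, and this ball is a tree. Let $v_j$ be the neighbor of $w_j$ in the direction of the root, and put
\[
\xi_j=\delta_{t(w_j)}-x(t(v_j)).
\]
Then $\|\xi_j\|_\infty\le1$ and $\|\xi_j\|\le2$, so every inner product $\langle\xi_i,\xi_j\rangle$ is at most $2$ in absolute value.

Fix $i\ne j$ and condition on $C$. With probability at least $1-2/d$, each of the edges $v_iw_i$ and $v_jw_j$ lies within a chamber. On that event there are three cases.
\begin{itemize}
\item The two edges lie in different chambers. Then $\xi_i$ and $\xi_j$ are independent and have mean zero.
\item They lie in the same chamber, and $w_i,w_j$ belong to different clusters. This has probability at most $1/d$.
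\item They lie in the same chamber, and $w_i,w_j$ belong to the same cluster. Say that $w_j$ is at least as far from the root as $w_i$. Then some path of length at most $2dJ$ ends with $v_j,w_j$ and contains both $v_i$ and $w_i$ before its last vertex. If $w_i$ is an ancestor of $w_j$, take the path from $v_i$ to $w_j$. Otherwise take the path from $w_i$ to $w_j$, whose first step goes to $v_i$. Applying (B2) to its projection gives $|\E[\langle\xi_i,\xi_j\rangle\mid C]|\le3/d$.
\end{itemize}
Hence $\E\langle\xi_i,\xi_j\rangle\le4/d+3/d$ for $i\neq j$, and so $\E\|\frac1d\sum_j\xi_j\|_2^2\le9/d$. By the Cauchy--Schwarz inequality,
\[
\E\Big\|\frac1d\sum_j\xi_j\Big\|\le3\sqrt{|M|/d}\le\eta.
\]
This proves (D4). \qed

\subsection{Proof of Proposition~\ref{prop:linear}}

Assume $|\Theta|\ge2$. In a linear problem, lottery-monotonicity holds exactly when $\E[s(a)\mid\theta]$ is nondecreasing in $\theta$. Let $\pi$ be obedient, with action distribution $\nu$ and conditional means $e_a=\E[\theta\mid a]$. Adding the obedience constraints for two actions shows that $e_a$ is nondecreasing on the support of $\nu$. Payoffs, obedience and strict obedience depend only on $\nu$ and $(e_a)$.

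For part~1, suppose first that $\pi$ is strictly obedient. The distribution $(1-\eps)\pi+\eps\,\mu\otimes\nu$ is positive on $\Theta\times\operatorname{supp}\nu$ and has nondecreasing conditional means. Maximize entropy over the distributions that have the same marginals and conditional means. The maximizer is positive, so the first-order conditions give it the form $\exp(f(\theta)+g(a)+\lambda_a\theta)$. The conditional mean is strictly increasing in $\lambda_a$, so $\lambda_a$ is nondecreasing in $a$. The maximizer therefore has monotone likelihood ratios, and $\E[s(a)\mid\theta]$ is nondecreasing.

Any limit point as $\eps\to0$ is lottery-monotone and has the same $\nu$ and $(e_a)$ as $\pi$. It is attainable by statement~2 of Theorem~\ref{thm:main}. A general obedient outcome is a limit of strictly obedient ones: use \eqref{eq:strict}, where $y_a\mu$ is a belief at which $a$ is uniquely optimal. Since the attainable set is compact, part~1 follows.

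For part~2, lottery-monotonicity implies $0\le\operatorname{Cov}(\theta,s(a))=\operatorname{Cov}(e_a,s(a))$. As $e_a$ is nondecreasing and $s$ is strictly decreasing, $e_a$ must be constant on the support of $\nu$. So it equals the prior mean. \qed

\subsection{Proof of Proposition~\ref{prop:mono}}

Obedience implies that the two quantities
\[
O_1=-\pi(0,1)+\pi(1,1)+\pi(2,1),\qquad O_2=-2\pi(0,2)-2\pi(1,2)+\pi(2,2)
\]
are nonnegative. Let $\Pi$ be the Sender's payoff, written as a linear function of $\pi$. In $\Pi+3O_1$, the coefficients on action $1$ in the three states are $(0,7,8)$, and those on action $0$ are zero.

\emph{Commitment and the dialogue.} In $\Pi+3O_1+3O_2$, the coefficients on action $2$ are $(0,2,13)$. So $\Pi\le(7+13)/5=4$. The policy in the Introduction is obedient and earns $4$. Its expected actions in the three states are $2/3$, $1$ and $2$, so it lies in $\K$. Mixing it with full revelation gives strictly obedient outcomes in $\K$. Hence it is attainable.

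\emph{Stable outcomes.} Suppose $\pi(0,2)>0$. Cyclical monotonicity of the support would then force action $2$ in states $1$ and $2$, which violates $O_2\ge0$. So $\pi(0,2)=0$. In $\Pi+3O_1+\frac12O_2$, the coefficients on action $2$ in states $1$ and $2$ are $7$ and $21/2$. So $\Pi\le7/2$. Equality holds at the stable outcome with $\pi(0,0)=\frac12$, $\pi(0,1)=\pi(1,1)=\pi(1,2)=\frac1{10}$ and $\pi(2,2)=\frac15$.

\emph{Monologues.} Fix an equilibrium, an issue $i$, and an on-path history before the Sender speaks. This history is independent of the states. Action $0$ is optimal only if state $0$ has probability at least $1/2$, and action $2$ only if state $2$ has probability at least $2/3$. So after each on-path message, the Receiver's lottery on issue $i$ is supported in $\{0,1\}$ or in $\{1,2\}$. If its mean is $\bar a$, it gives action $2$ probability $(\bar a-1)^+$.

Fix the states of the other issues. Take one message sent when $\theta_i=0$ and one sent when $\theta_i=1$. Adding the two incentive constraints shows that the second has a weakly higher $\bar a$. The other states are independent of $\theta_i$, so averaging gives $x(2|0)\le x(2|1)$. Equivalently,
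\[
O_3=3\pi(1,2)-\pi(0,2)\ge0.
\]
In $\Pi+3O_1+\frac{19}8O_2+\frac54O_3$, the coefficients on action $2$ are $(0,7,\frac{99}8)$. So $\Pi\le(7+\frac{99}8)/5=\frac{31}8$. \qed

\subsection{Proof of Proposition~\ref{prop:lemons}}

The prior mean of $h$ is $0.575<0.6$. Under silence, the only equilibrium price is therefore $\E[h\mid\theta\le0.1]=13/30$. The seller earns $0.325+0.15=0.475$.

Consider the test that sends a high rating with probabilities $(\frac12,1,\frac25)$. The high rating carries masses $(0.25,0.25,0.1)$, and the mean of $h$ given this rating is $0.625>0.6$. At nearby beliefs $p$, the equilibrium price is $\E_p[h]$ and all cars are sold. The low rating carries masses $(0.25,0,0.15)$, and the mean of $h$ given this rating is $0.5<0.6$. At nearby beliefs, the equilibrium price is $\E_p[h\mid\theta\le0.1]$, which is close to $0.2$. Both price maps are continuous.

All these prices exceed $0.1$, so the seller has the same preferences over them in states $0$ and $0.1$. Declare these two states equivalent. We have
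\[
U(0.6,\theta')-U(0,\theta')=0.4\Pr(\text{low}\mid\theta'),
\]
which equals $0.2$, $0$ and $0.24$ for the three values of $\theta'$. So (R2) holds with $\phi=(0,0,0.22)$.

Theorem~\ref{thm:robust} applies, by the remark after its proof. The buyer who asks the question earns zero after every history, so he is willing to randomize. In the limit, two-fifths of the best cars are sold and the seller earns $0.6(0.625)+0.25(0.2)+0.15(0.6)=0.515$. \qed

\end{document}
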